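\documentclass[12pt]{iopart}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cqd}{\hfill$\square$\medskip}

\begin{document}

\title[Finite Quantum Phase Diagrams of Multilevel Dicke Models]{Finite Quantum Phase Diagrams of Multilevel Dicke Models: When the Fidelity Vanishes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An exact criterion is obtained for the existence of discontinuous quantum transitions in the generalised Dicke model of $N$ atoms of $n$ levels, with one field mode per atomic transition. The fidelity between ground states vanishes somewhere in the space of couplings if and only if $N$ is odd and some transition does not involve the lowest level. The criterion holds for all frequencies and requires no truncation of the Hilbert space. For $3$-level atoms in the $\Xi$ and $\Lambda$ configurations and odd $N$, the parity transition is confined to an explicit band, independent of $N$, whose lower edge is optimal. For the $V$ configuration, the occupation probabilities fill exactly the open triangle $p_1>1/2$ of the $2$-simplex. In the rotating wave approximation, the rule that restricts the ground state to monochromatic sectors fails for every $N$ and in all three configurations whenever the two field frequencies differ.
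\end{abstract}

\section{Introduction}

Atoms coupled to the modes of a cavity undergo a transition from a normal to a superradiant phase when their number $N$ tends to infinity~\cite{hepp73}. With several levels and several modes, the superradiant region splits into monochromatic parts, each dominated by one atomic transition~\cite{hayn11,cordero15}. For finite $N$ the natural indicator of a transition is the fidelity between neighbouring ground states~\cite{zanardi06}. A small fidelity may come from a true level crossing or from a narrowly avoided one, and a numerical diagonalisation cannot always tell them apart.

Cordero, Nahmad-Achar, L\'opez-Pe\~na and Casta\~nos~\cite{source} computed the finite phase diagrams of $3$-level atoms in two modes, for $N=1$ and $N=4$ and one set of frequencies in each configuration. They reported that the parity of the ground state changes for odd $N$ in the $\Xi$ and $\Lambda$ configurations, and that it does not change for even $N$ or in the $V$ configuration. They also represented the occupation probabilities of one atom in a simplex, and gave a selection rule for the ground state in the rotating wave approximation (RWA). These diagrams were studied further with the Wigner function~\cite{lopez20} and with symmetry-adapted variational states~\cite{castanos23}. In the RWA, Mishra {\it et al.}~\cite{mishra25} found numerically thin phases with both modes excited, for a single $\Lambda$ atom.

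Exact results on such crossings have mostly concerned $2$-level atoms. The ground state of the Rabi model is nondegenerate at every coupling~\cite{hirokawa14} (see~\cite{hasler10} for the spin-boson model). Crossings do occur when the rotating and counter-rotating couplings differ, both for one atom~\cite{chen21} and for any finite number~\cite{li26}. For an even number of electrons coupled to phonons, Freericks and Lieb~\cite{freericks95} showed, by spin reflection positivity~\cite{lieb89}, that there is a singlet ground state, and that it is unique when the hopping does not depend on the phonons. Uniqueness for the Su-Schrieffer-Heeger model was obtained by Miyao~\cite{miyao12}, and a version of Lieb's theorem for an even number of bosons by Wei and Zhao~\cite{wei25}.

In this work we decide, for every $N$, every number of levels and every configuration with one mode per transition, whether the ground state has a true crossing. The parity rule observed in~\cite{source} follows as the case $n=3$. We also give bounds on the position of the crossing which do not depend on $N$. For even $N$ we adapt the method of~\cite{freericks95}. That method does not apply to odd $N$. There we use the Perron-Frobenius theory of cones~\cite{krein48,faris72}, with a cone built from Lorentz cones. The essential step is to write the couplings to the lowest level as boosts and all other couplings as rotations.

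The paper is arranged as follows. Section~\ref{model} introduces the model and its parity sectors. Section~\ref{QPD} states the results on the phase diagram and applies them to $3$-level atoms, with and without the RWA. The proofs for the Dicke model are in section~\ref{QPT}. Section~\ref{matter} treats the reduced density matrix, and section~\ref{conclusions} contains the conclusions. The proof for the RWA is in the appendix.

\section{Model}
\label{model}

We consider $N$ atoms with levels $0=\omega_1<\omega_2<\dots<\omega_n$, in the totally symmetric representation, and $\ell$ modes of frequencies $\Omega_s>0$. Let $e_j$ be the basis vectors of $\R^n$ and $e_{jk}$ the matrix units. For an $n\times n$ matrix $M$ we write $\widehat M=\sum_{i=1}^N M^{(i)}$, where $M^{(i)}$ acts on atom $i$, and $A_{jk}=\widehat{e_{jk}}$. The generalised Dicke model is ($\hbar=1$)
\begin{equation}\label{H}
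H=\sum_{s=1}^{\ell}\Omega_s\nu_s+\widehat\omega-\frac1{\sqrt N}\sum_{s=1}^{\ell}(a_s+a_s^\dagger)\,\widehat V_s\,,
\end{equation}
where $\nu_s=a_s^\dagger a_s$, $\omega={\rm diag}(\omega_j)$ and $V_s=\sum_{j<k}\mu^{(s)}_{jk}(e_{jk}+e_{kj})$, with real coupling strengths.

Except in theorem~\ref{even}, each allowed transition has its own mode. We then label both by $s=\{j,k\}$, so that $V_s=\mu_sX_s$ with $X_s=e_{jk}+e_{kj}$, and we take $\mu_s>0$. The {\it configuration} is the graph whose vertices are the levels and whose edges are the allowed transitions. We assume that it is connected. It is convenient to define
\begin{equation}\label{J}
g_s=\frac{\mu_s}{\sqrt N}\,,\qquad J_s=\frac{\mu_s^2}{\Omega_s}=\frac14\,|\omega_k-\omega_j|\,x_{jk}^2\,,
\end{equation}
where $x_{jk}$ is the dimensionless coupling of~\cite{source}.

\subsection{Symmetries}

For each level $j$, the Hamiltonian commutes with
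\begin{equation}
\Pi_j=\exp\Big[i\pi\Big(A_{jj}+\sum_{s\ni j}\nu_s\Big)\Big]\,,
\end{equation}
and $\prod_j\Pi_j=(-1)^N$. We label a parity sector by the set $\sigma$ of levels with $\Pi_j=-1$. There are $2^{n-1}$ sectors, and $E_\sigma$ denotes the lowest energy in $\sigma$. The {\it bare state} $|0\ket$ has no photons and all atoms in level $1$. Its sector is $\sigma_0=\emptyset$ for even $N$ and $\sigma_0=\{1\}$ for odd $N$.

\subsection{Bases}

The interaction is infinitesimally bounded with respect to the field energy. Hence $H$ is bounded below, its spectrum is discrete, and its simple eigenvalues and their eigenvectors are analytic in the couplings~\cite{kato}. Since $H$ is real, we work with real vectors.

\begin{lemma}\label{PF}
Each $E_\sigma$ is simple within its sector. Its eigenvector has strictly positive coefficients on all the occupation-number states of that sector.
\end{lemma}

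\noindent{\it Proof.} The off-diagonal elements of $H$ are nonpositive. The nonzero ones move an atom across a transition and emit or absorb one photon of its mode. By the Perron-Frobenius theorem~\cite{reed4}, it suffices to connect any two states of a sector by such moves.

First bring all atoms to level $1$ in both states. The transitions whose photon numbers then differ in parity meet each level an even number of times, so they form a union of circuits. These differences are removed by sending an atom to each circuit, round it, and back along the same path. Finally, any one $\nu_s$ can be raised by $2$. An atom travels to $s$ emitting photons, crosses $s$ twice emitting, and returns absorbing the photons left on the way. \cqd

We shall also use the quadratures $q_s=(a_s+a_s^\dagger)/\sqrt2$, in which
\begin{equation}\label{Hq}
H=\sum_s\frac{\Omega_s}2\,(-\partial_s^2+q_s^2-1)+\widehat h(q)\,,\qquad h(q)=\omega-\sqrt{\frac2N}\sum_sq_sV_s\,.
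\end{equation}
Eigenfunctions are real-analytic in $q$, since they solve an elliptic system with polynomial coefficients. If $H$ is the form sum of finitely many self-adjoint operators bounded below, then $e^{-tH}$ is a strong limit of products of their semigroups~\cite{katomasuda}. Consequently, $e^{-tH}$ preserves every closed cone which all these semigroups preserve.

\section{Quantum Phase Diagram via the Fidelity}
\label{QPD}

\subsection{Finite Quantum Phase Diagram}

The fidelity between ground states is $F(\mu,\mu')=|\bra\Psi(\mu)|\Psi(\mu')\ket|^2$. Following~\cite{source}, a transition is {\it discontinuous} when the fidelity across it is zero, that is, when the Bures distance is $\sqrt2$. By lemma~\ref{PF}, this happens exactly when the ground state changes sector. Our main result determines when it does.

\begin{theorem}\label{main}
For any configuration, any frequencies and any $N\geq1$, the following statements are equivalent:
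\begin{itemize}
\item[(a)] there are two points $\mu,\mu'\in(0,\infty)^\ell$ with orthogonal ground states;
\item[(b)] the ground level is degenerate at some point $\mu\in(0,\infty)^\ell$;
\item[(c)] $N$ is odd and at least one transition does not involve level $1$.
\end{itemize}
When (c) fails, the ground state lies in $\sigma_0$ at all couplings. The state and its energy are then analytic, and the fidelity susceptibility is finite everywhere.
\end{theorem}

This is a consequence of three more detailed statements. The first holds for the general Hamiltonian~(\ref{H}), with shared modes and couplings of either sign.

\begin{theorem}\label{even}
Let $N$ be even. Suppose that the transitions with nonzero coupling connect all the levels, and that transitions driven by the same mode have different Bohr frequencies. Then the ground state of~(\ref{H}) is nondegenerate. It has eigenvalue $+1$ for every symmetry $\exp[i\pi(\sum_s\eta_s\nu_s+\sum_j\lambda_jA_{jj})]$ with integer $\eta_s,\lambda_j$. Any two such ground states, for the same $N$, $n$ and $\ell$, have nonzero fidelity.
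\end{theorem}

The next two statements hold for every $N$, with conditions that do not contain $N$. We write $p_j=\bra A_{jj}\ket/N$ for the occupation probabilities in the ground state. A configuration is bipartite when every transition joins levels of opposite spatial parity, as Laporte's rule requires.

\begin{theorem}\label{root}
Suppose that the configuration is bipartite, that all $\mu_s\geq0$, and that
\begin{equation}\label{cond1}
\sum_{s\ni j,\; s\not\ni1}J_s<\omega_j\qquad\text{for all }j\neq1\,.
\end{equation}
Then the ground state is nondegenerate and has nonzero overlap with $|0\ket$, so that it lies in $\sigma_0$. Moreover, $p_1>1/2$.
\end{theorem}

Notice that~(\ref{cond1}) places no restriction on the couplings to level $1$. It therefore applies arbitrarily deep inside the superradiant regions of those transitions.

\begin{theorem}\label{dominant}
Let $\ell\geq2$, let $s=\{j,k\}$ be a transition, and put $\Omega_*=\min_{r\neq s}\Omega_r$. If
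\begin{equation}\label{cond2}
J_s\geq\frac{\omega_j+\omega_k}2+\Omega_*+\frac{2(\ell+2)}{\Omega_*}\sum_{r\neq s}\mu_r^2\,,
\end{equation}
then every sector with $\sigma\not\subset\{j,k\}$ lies at least $\Omega_*/(\ell+2)$ above the ground energy.
\end{theorem}

Some sectors can be excluded at all couplings.

\begin{theorem}\label{leaf}
Suppose that level $k$ belongs to a single transition $\{j,k\}$, and that $\omega_k>\omega_j$. Then every sector $\sigma$ containing a ground state has $k\notin\sigma$, and that state has $p_k<p_j$.
\end{theorem}

\subsection{$3$-Level Atoms}

Modes $1$ and $2$ drive the transitions $12$ and $23$ in the $\Xi$ configuration, $13$ and $23$ in $\Lambda$, and $12$ and $13$ in $V$. Table~\ref{labels} translates our sectors into the labels of~\cite{source}.

\begin{table}[h]
\caption{Parity labels of~\cite{source} for the sectors $\sigma$. Those in brackets never contain the ground state, by theorem~\ref{leaf}. For even $N$, only $\sigma=\emptyset$ does.}\label{labels}
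\begin{center}
\begin{tabular}{c|c|cccc}
 & $N$ even & \multicolumn{4}{c}{$N$ odd}\\
 & $\emptyset$ & $\{1\}$ & $\{2\}$ & $\{3\}$ & $\{1,2,3\}$\\ \hline
$\Xi$ & $ee$ & $ee$ & $oe$ & $[eo]$ & $[oo]$\\
$\Lambda$ & $ee$ & $eo$ & $ee$ & $oo$ & $oe$\\
$V$ & $ee$ & $ee$ & $[oe]$ & $[eo]$ & $[oo]$
\end{tabular}
\end{center}
\end{table}

For even $N$, and for the $V$ configuration with any $N$, the ground state has parity $ee$ everywhere. In particular, the lines between superradiant regions which are described as discontinuous in~\cite{source}, for $N=4$ and for the $V$ atom, are not level crossings. The fidelity across them may be very small, but it is not zero.

Now let $N$ be odd. Write $k=2$ for the $\Xi$ configuration and $k=3$ for $\Lambda$. Theorems~\ref{root} and~\ref{dominant} give
\begin{align}
\sigma&=\{1\} &&\text{if}\quad x_{23}^2<\frac{4\omega_2}{\omega_3-\omega_2}\,,\label{lower}\\
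\sigma&\subset\{2,3\} &&\text{if}\quad x_{23}^2\geq\frac{2\omega_2+2\omega_3+4\Omega_1+8\omega_kx_{1k}^2}{\omega_3-\omega_2}\,.\label{upper}
\end{align}
Thus, for every odd $N$, every line of constant $x_{1k}>0$ meets a discontinuous transition between these two bounds.

The $\Xi$ configuration has exactly two phases, $ee$ and $oe$, by theorem~\ref{leaf}. Its whole separatrix lies in the band between~(\ref{lower}) and~(\ref{upper}). The difference $E_{\{1\}}-E_{\{2\}}$ is analytic, so each such line meets the separatrix a finite number of times. For the frequencies of~\cite{source} the band is $4/3\leq x_{23}^2<(14+8x_{12}^2)/3$.

The bound~(\ref{lower}), which reads $J_2<\omega_2$, is the best one valid for all $N$ and all field frequencies. To see this, take $N=1$ and let $\Omega_1=\Omega_2=\Omega\to\infty$ at fixed $J_s$. The sector $\{j\}$ has exactly one state without photons. On its complement, $H$ lies between $(1\pm o(1))\,\Omega(\nu_1+\nu_2)$. The state couples to a one-photon vector of squared norm $\Omega\sum_{s\ni j}J_s$, so the Schur complement gives
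\[
E_{\{j\}}\to\omega_j-\sum_{s\ni j}J_s\,.
\]
For $\Xi$, therefore, $E_{\{2\}}-E_{\{1\}}\to\omega_2-J_2$.

\subsection{Generalised Tavis-Cummings Model}
\label{GTCM}

In the RWA, the interaction of $s=\{j,k\}$, $j<k$, is $-g_s(a_s^\dagger A_{jk}+a_sA_{kj})$. In each $3$-level configuration the two transitions share a central level $c$. Let $b_s$ be the population of the other level of transition $s$. Put $\varepsilon_s=1$ if that level lies above $c$, and $\varepsilon_s=-1$ if it lies below. The constants of motion are
\begin{equation}
m_s=\nu_s+\varepsilon_sb_s\,,\qquad s=1,2\,.
\end{equation}
In terms of the labels $k_1,k_2$ of~\cite{source}, the pair $(m_1,m_2)$ is $(k_1-k_2-N,\,k_2)$ for $\Xi$, $(k_1-k_2,\,k_2-N)$ for $\Lambda$, and $(k_1,k_2)$ for $V$. The sectors retained there for the ground state are thus exactly the monochromatic ones, $m_1m_2=0$. The single-atom calculation of~\cite{mishra25} indicates that others can occur. We show that they do for every $N$.

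\begin{theorem}\label{rwa}
Let $\Omega_1\neq\Omega_2$. For every $N\geq1$ and each of the configurations $\Xi$, $\Lambda$ and $V$, there is an unbounded open set of couplings on which every sector containing a ground state has $m_1m_2\neq0$.
\end{theorem}

The mechanism is already visible for one resonant $V$ atom. Put $W=\Omega_1m_1+\Omega_2m_2$. The lowest energy of a sector is $W-(\mu_1^2m_1+\mu_2^2m_2)^{1/2}$. On the ray $J_1=J_2=J$ it equals
\begin{equation}
\big(\sqrt W-\sqrt J/2\big)^2-J/4\,.
\end{equation}
The ground state is therefore selected by how closely the integers $m_s$ can match $W$ to $J/4$, and two modes can do this better than one. If $\Omega_1/\Omega_2$ is irrational, {\it every} sector is a phase. For the values $\Omega_1=0.8$ and $\Omega_2=1$ of~\cite{source}, the unique ground state at $x_{12}^2=36$, $x_{13}^2=28.8$ lies in the sector $(1,1)$.

\section{Quantum Phase Transitions}
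\label{QPT}

\subsection{Even Number of Atoms}

\noindent{\it Proof of theorem~\ref{even}.} Split the atoms into two equal groups, and let $S$ be the symmetric space of $N/2$ atoms. A symmetric state of all $N$ atoms is then a symmetric matrix on $S$. We extend $H$ to all functions $\Phi(q)$ with values in the real symmetric matrices on $S$:
\begin{equation}\label{matrixH}
H\Phi=\sum_s\frac{\Omega_s}2(-\partial_s^2+q_s^2-1)\Phi+\widehat h\,\Phi+\Phi\,\widehat h\,.
\end{equation}
Here the hat refers to $N/2$ atoms, and the scalar product is $\int{\rm Tr}\,\Phi\Phi'\,dq$.

The heat kernel and the map $\Phi\mapsto e^{-t\widehat h}\Phi e^{-t\widehat h}$ both preserve positive semidefiniteness, and hence so does $e^{-tH}$. Let $\Phi=\Phi_+-\Phi_-$ be a ground state of~(\ref{matrixH}), split pointwise into its positive and negative parts. Since $\bra\Phi_+,e^{-tH}\Phi_-\ket\geq0$, the function $\Phi_++\Phi_-$ is also a ground state. So are $\Phi_\pm$, if nonzero.

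We claim that a nonzero ground state $\Phi\geq0$ is positive definite almost everywhere. Choose a ball on which its rank is maximal, and let $v(q)$ be a smooth vector with $\Phi v=0$ there. Differentiating twice gives
\[
v^T(\partial_s^2\Phi)\,v=2\,(\partial_sv)^T\Phi\,(\partial_sv)\,.
\]
The eigenvalue equation, taken between $v^T$ and $v$, then gives $\sum_s\Omega_s(\partial_sv)^T\Phi(\partial_sv)=0$. Hence $\Phi\,\partial_sv=0$, and $\ker\Phi(q)$ is a constant subspace on the ball. Applying the eigenvalue equation to a constant vector $v$ of that subspace gives $\Phi\,\widehat h(q)v=0$. As $h$ is affine in $q$, the subspace is invariant under $\widehat\omega$ and all the $\widehat V_s$.

The matrices $e_{jk}$ occurring in one $V_s$ have distinct eigenvalues $\omega_j-\omega_k$ under commutation with $\omega$. Each of them therefore belongs to the Lie algebra generated by $\omega$ and $V_s$. By connectedness they generate ${\rm sl}(n,\R)$, which acts irreducibly on $S$. The kernel is thus zero on the ball, and the claim follows because $\det\Phi$ is analytic.

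Since $\Phi_+\Phi_-=0$, every ground state is, up to sign, positive definite almost everywhere. Two such functions cannot be orthogonal, which proves uniqueness and the statement on the fidelity.

The symmetriser of all $N$ atoms commutes with $H$. It does not annihilate $\Phi$, because $\bra e_1^{\otimes N},\Phi(q)\ket>0$ almost everywhere. By uniqueness, $\Phi$ is totally symmetric. Finally, a parity operator reflects some of the $q_s$ and conjugates $\Phi$ by a diagonal matrix of signs. This preserves positivity, so the eigenvalue is $+1$. \cqd

\subsection{Persistence of the Bare Parity}

\noindent{\it Proof of theorem~\ref{root}.} We work in the full space $L^2(\R^\ell)\otimes(\R^n)^{\otimes N}$, without imposing permutation symmetry.

\medskip\noindent{\bf Boosts and rotations.-} Conjugate $H$ by the product of the phases $i^{\nu_s}$, for all $s\not\ni1$, and $i^{A_{kk}}$, for all levels $k\neq1$ at even distance from level $1$. This leaves $|0\ket$, the parities and the populations unchanged. Since the graph is bipartite, the transitions containing level $1$ are also unchanged. Every other transition $s=\{j,k\}$ contains exactly one of the rephased levels. Its interaction becomes $-\sqrt2\,g_s\widehat Y_s\partial_s$, with $Y_s=\pm(e_{jk}-e_{kj})$.

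With $\kappa_s=\sqrt2\,g_s/\Omega_s$, we complete the square, as in the Lang-Firsov transformation~\cite{lang63}:
\[
-\frac{\Omega_s}2\partial_s^2-\sqrt2\,g_s\widehat Y_s\partial_s=-\frac{\Omega_s}2(\partial_s+\kappa_s\widehat Y_s)^2+\frac{J_s}N\,\widehat Y_s^{\,2}\,.
\]
As $Y_s^2=-e_{jj}-e_{kk}$, we have the identity
\begin{equation}\label{pair}
\widehat Y_s^{\,2}=-N(A_{jj}+A_{kk})-\sum_{i<i'}\big(Y_s^{(i)}-Y_s^{(i')}\big)^2\,.
\end{equation}
The Hamiltonian therefore takes the form
\begin{align}
H={}&-\sum_{s\ni1}\frac{\Omega_s}2\partial_s^2-\sum_{s\not\ni1}\Big[\frac{\Omega_s}2(\partial_s+\kappa_s\widehat Y_s)^2+\frac{J_s}N\sum_{i<i'}\big(Y_s^{(i)}-Y_s^{(i')}\big)^2\Big]\nonumber\\
&+\Big[\sum_s\frac{\Omega_s}2(q_s^2-1)-\sqrt2\sum_{s\ni1}g_sq_s\widehat X_s\Big]+\sum_{j\neq1}\widetilde\omega_jA_{jj}\,,\label{split}
\end{align}
where $\widetilde\omega_j=\omega_j-\sum_{s\ni j,\,s\not\ni1}J_s$. By~(\ref{cond1}), $\delta=\min_{j\neq1}\widetilde\omega_j>0$.

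\medskip\noindent{\bf The invariant cone.-} Let
\[
L=\{v\in\R^n:\ v_1\geq(v_2^2+\dots+v_n^2)^{1/2}\}
\]
be the Lorentz cone. Let $K$ be the closed convex cone generated by the products of $N$ vectors of $L$, and let $\C$ consist of the wave functions with values in $K$ almost everywhere. This closed cone spans the Hilbert space.

Each term in the first line of~(\ref{split}) is a nonnegative multiple of $-D^2$, with $D$ skew-adjoint. The group $e^{uD}$ translates $q$ and rotates each atom while fixing $e_1$, so it preserves $\C$. So does $e^{tD^2}$, which is a Gaussian average of $e^{uD}$.

The bracket in the second line generates, at each $q$, a positive scalar times a Lorentz boost of every atom. The last term contracts the components orthogonal to $e_1$. All these maps preserve $\C$, and hence so does $e^{-tH}$. The same holds for $H'=H+\delta A_{11}$: up to the constant $N\delta$, this only replaces $\widetilde\omega_j$ by $\widetilde\omega_j-\delta\geq0$.

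Let $\C^*$ be the dual cone. It contains $\C$, because $u\cdot v\geq0$ on $L$. If $\Phi\in\C^*$ is nonzero, its component $\phi(q)$ along $e_1^{\otimes N}$ is nonnegative and not identically zero. Indeed, for any unit vectors $w_i\perp e_1$,
\[
e_1^{\otimes N}=2^{-N}\sum_{\pm}(e_1\pm w_1)\otimes\dots\otimes(e_1\pm w_N)\,.
\]
Each product pairs nonnegatively with $\Phi(q)$, and these products span the atomic space, so $\phi=0$ would force $\Phi=0$. In particular, $\bra0|\Phi\ket>0$.

\medskip\noindent{\bf Strict positivity.-} Let $\Psi\in\C$ be a nonzero ground state. We claim that
\begin{equation}\label{strict}
\bra\Phi,\Psi\ket>0\qquad\text{for every nonzero }\Phi\in\C^*\,.
\end{equation}
For large $z$, the resolvent $R_z=(H'+z)^{-1}$ preserves $\C$, and so does each projection $e_{11}^{(i)}$. We have the convergent series
\[
(H+z)^{-1}=\sum_{p\geq0}\delta^p(R_zA_{11})^pR_z\,.
\]
If $\bra\Phi,\Psi\ket=0$, then $\bra\Phi,(H+z)^{-1}\Psi\ket=0$. Every term of the series gives a nonnegative contribution, so each contribution vanishes. Multiplying the term $p=N$ by $z^{N+1}$ and letting $z\to\infty$ yields $\bra\Phi,A_{11}^N\Psi\ket=0$.

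Now $A_{11}^N$ is a sum of products of the $e_{11}^{(i)}$, one of which is $e_{11}^{\otimes N}$. Hence $\int\phi\,\psi\,dq=0$, where $\psi$ is the component of $\Psi$ along $e_1^{\otimes N}$. But $\psi$ is analytic, nonnegative and nonzero, so it is positive almost everywhere. This contradiction proves~(\ref{strict}).

\medskip\noindent{\bf Uniqueness.-} Let $E$ be the ground energy. The projection $P=\lim_{t\to\infty}e^{-t(H-E)}$ onto the ground space $\mathcal G$ preserves $\C$. Thus $\C\cap\mathcal G$ is a closed pointed cone which spans $\mathcal G$. If $\dim\mathcal G\geq2$, this cone has a nonzero boundary point $\Psi$, and a nonzero supporting vector $\Phi\in\mathcal G$ with $\bra\Phi,\Psi\ket=0$. For every $\Theta\in\C$ we have $\bra\Phi,\Theta\ket=\bra\Phi,P\Theta\ket\geq0$. So $\Phi\in\C^*$, contrary to~(\ref{strict}).

The ground state $\Psi$ is therefore unique and can be taken in $\C$. It overlaps $|0\ket$, so it is totally symmetric and lies in $\sigma_0$. Finally, $Z=2e_{11}-1$ preserves $L$. Taking $\Phi=Z^{(1)}\Psi$ in~(\ref{strict}) gives $2p_1-1>0$. \cqd

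\subsection{A Dominant Transition}

\noindent{\it Proof of theorem~\ref{dominant}.} Let $E^{(M)}$ be the ground energy of $M$ two-level atoms, with levels $\omega_j<\omega_k$, coupled to mode $s$ with the fixed strength $g_s$. Put $E^{(0)}=0$. A product of a coherent field state and the atomic states $(e_j+e_k)/\sqrt2$ gives
\begin{equation}\label{trial}
E^{(N)}\leq-N\Delta\,,\qquad\Delta=J_s-\frac{\omega_j+\omega_k}2\,.
\end{equation}

We next compare different numbers of atoms. By the Feynman-Kac formula~\cite{simon}, the expectation of the $M$-atom semigroup in its bare state is $\mathbb E[u(t)^M]$. The average is over the stationary Ornstein-Uhlenbeck process $q_s(t)$, and $u(t)$ is the $jj$ element of the time-ordered exponential of one atom. That exponential preserves the cone $v_j\geq|v_k|$, so $u(t)>0$.

By theorem~\ref{root} with two levels, the bare state overlaps the ground state. Hence $E^{(M)}=-\lim_{t\to\infty}t^{-1}\ln\mathbb E[u(t)^M]$, and H\"older's inequality gives
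\begin{equation}\label{holder}
E^{(M)}\geq\frac MN\,E^{(N)}\,,\qquad0\leq M\leq N\,.
\end{equation}

Let $B=\sum_{i\notin s}A_{ii}$. Let $H_0$ consist of $\widehat\omega$, the energy of mode $s$ and its interaction. It commutes with $B$, and all the $\omega_i$ are nonnegative. From~(\ref{trial}) and~(\ref{holder}),
\[
H_0\geq E^{(N)}+\Delta\,B\,.
\]

Any other transition $r=\{i,l\}$ has a level $i\notin s$. In the symmetric representation $A_{il}A_{li}=A_{ii}(A_{ll}+1)\leq NB$. Also $(a_r+a_r^\dagger)^2\leq4\nu_r+2$. For any normalised state and any $\tau>0$, therefore,
\[
g_r\big|\bra(a_r+a_r^\dagger)\widehat X_r\ket\big|\leq2\mu_r\sqrt{\bra4\nu_r+2\ket\bra B\ket}\leq\tau\bra2\nu_r+1\ket+\frac{2\mu_r^2}\tau\bra B\ket\,.
\]
Take $\tau=\Omega_*/(\ell+2)$. Then $\Omega_r-2\tau\geq\ell\tau$, and~(\ref{cond2}) gives $\Delta-2\sum_{r\neq s}\mu_r^2/\tau\geq\ell\tau$. It follows that
\begin{equation}
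H\geq E^{(N)}-(\ell-1)\tau+\ell\tau\Big(B+\sum_{r\neq s}\nu_r\Big)\,.
\end{equation}

If $\sigma$ contains a level outside $s$, the last bracket is at least $1$ on that sector, and so $E_\sigma\geq E^{(N)}+\tau$. On the other hand, the two-level ground state, with the remaining modes empty, is a trial state of energy $E^{(N)}$. \cqd

\subsection{Terminal Levels}

\noindent{\it Proof of theorem~\ref{leaf}.} Use the quadrature $q$ for the mode of $\{j,k\}$, and photon numbers for the other modes. Replace the atomic states $e_j,e_k$ by $e_\pm=(e_j\pm e_k)/\sqrt2$. A state is then a family of functions $\psi_d(q)$, where $d$ lists the occupation numbers.

In this basis the interaction of $\{j,k\}$ is diagonal. The level splitting contributes $-\frac12(\omega_k-\omega_j)(A_{+-}+A_{-+})$. The other interactions have nonpositive elements, since none of them involves $k$. The parity $\Pi_k$ reflects $q$ and exchanges the occupations of $e_+$ and $e_-$.

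Taking absolute values of the components does not raise the energy. So if $\Psi$ is a ground state, its positive and negative parts $\Psi_\pm$ are ground states or zero. For a nonnegative ground state, the strong maximum principle shows that each $\psi_d$ is either positive everywhere or identically zero. In the second case, all the components coupled to it vanish too. As $\omega_k>\omega_j$, each $d$ is connected to its mirror image. The supports of $\Psi_+$ and $\Psi_-$ are thus invariant under $\Pi_k$. They are also disjoint, so $\Pi_k\Psi=-\Psi$, which would exchange them, is impossible.

The operators $\Pi_j\Pi_k$ and $\Pi_i$, $i\neq j,k$, are diagonal in this basis. Hence, if $\Psi$ lies in one sector, $|\Psi|$ lies in the same one, and $\Psi=\pm|\Psi|$ by lemma~\ref{PF}. Some component with atoms in $e_\pm$ is nonzero, again by lemma~\ref{PF}. Therefore $N(p_j-p_k)=\bra A_{+-}+A_{-+}\ket>0$. \cqd

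\subsection{The Criterion}

\noindent{\it Proof of theorem~\ref{main}.} Suppose that (c) fails. If $N$ is even, theorem~\ref{even} applies. If every transition involves level $1$, the graph is a star and the sums in~(\ref{cond1}) are empty, so theorem~\ref{root} applies at all couplings. In both cases the ground state is nondegenerate, lies in $\sigma_0$, and is analytic. By lemma~\ref{PF}, neither (a) nor (b) holds.

Suppose that (c) holds, with a transition $s\not\ni1$. At $\mu=0$ the unique ground state is $|0\ket$, so the ground state lies in $\{1\}$ at weak coupling. When $\mu_s$ is increased until~(\ref{cond2}) holds, it lies in a sector with $1\notin\sigma$. This gives (a). The finitely many $E_\sigma$ are continuous, so two of them share the minimum somewhere on any path between these points. This gives (b). \cqd

\section{Reduced Density Matrix for the Matter}
\label{matter}

For $j\neq k$, the operator $A_{jk}$ anticommutes with $\Pi_j$. The one-atom reduced density matrix of a parity eigenstate is therefore ${\rm diag}(p_1,\dots,p_n)$, which for $n=3$ is a point of the $2$-simplex~\cite{source,castanos23}.

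The theorems above restrict this point for every $N$. In the $\Xi$ configuration $p_3<p_2$ at all couplings. In both $\Xi$ and $\Lambda$ one has $p_1>1/2$ throughout the strip~(\ref{lower}). For the $V$ configuration a triangular region was seen in~\cite{source} for one atom. It can be determined exactly.

\begin{theorem}\label{triangle}
In the $V$ configuration, for any $N$ and any frequencies, the points $(p_1,p_2,p_3)$ attained for $\mu_1,\mu_2>0$ are exactly those of the simplex with $p_1>1/2$, $p_2>0$ and $p_3>0$.
\end{theorem}

\noindent{\it Proof.} The inequalities follow from theorem~\ref{root} and lemma~\ref{PF}. For the converse, we first show that $p_1\to1/2$ at strong coupling.

Put $J=\max J_s$, $Q=\sum_s\Omega_sq_s^2$ and $Z=2e_{11}-1$. The one-atom interaction $T=\sqrt2\sum_sg_sq_sX_s$ has the form $b\,(e_1w^T+we_1^T)$, with $w\perp e_1$ a unit vector and $b^2\leq2JQ/N$. For real $\lambda$,
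\[
T+\lambda Z\leq\sqrt{b^2+\lambda^2}\leq J+\frac{b^2+\lambda^2}{4J}\,.
\]
Dropping the kinetic energy and $\widehat\omega$ in~(\ref{Hq}), we obtain
\[
H\geq-\frac{\Omega_1+\Omega_2}2-NJ-\frac{N\lambda^2}{4J}+\lambda\widehat Z\,.
\]
The trial state of~(\ref{trial}) bounds the ground energy above by $-NJ+N\omega_3/2$. Choosing $\lambda=2J(2p_1-1)$ gives
\begin{equation}\label{half}
(2p_1-1)^2\leq\frac{\omega_3+(\Omega_1+\Omega_2)/N}{2J}\,.
\end{equation}

By theorem~\ref{root}, the map $\mu\mapsto(p_2,p_3)$ is continuous on the closed quadrant. On the axis $\mu_2=0$ the population $A_{33}$ is conserved, and the overlap with $|0\ket$ forces $p_3=0$. Likewise $p_2=0$ on the other axis.

Fix a target point with $p_2^*,p_3^*>0$, and a number $c$ with $p_2^*+p_3^*<c<1/2$. By~(\ref{half}), the two outer sides of a large square $[0,\Lambda_0]^2$ are mapped into the convex set $p_2+p_3>c$. The image of the boundary of the square can thus be deformed, avoiding the target, into a triangle which encloses it. The winding number is nonzero, so the target is attained inside the square. \cqd

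For one $V$ atom, the linear entropy $S_L=1-\sum_jp_j^2$ measures the entanglement between matter and field. By theorem~\ref{triangle}, it takes exactly the values $0<S_L<5/8$, whatever the frequencies.

\section{Conclusions}
\label{conclusions}

With one mode per transition, a finite generalised Dicke model has a discontinuous ground-state transition precisely when the number of atoms is odd and some transition avoids the lowest level. In all other cases, the fidelity minima of the phase diagram belong to an analytic ground state. For odd $N$, explicit conditions that do not depend on $N$ guarantee either the persistence or the loss of the bare parity. For $3$-level atoms they place the transition between the curves~(\ref{lower}) and~(\ref{upper}).

In the rotating wave approximation, sectors in which both constants of motion are nonzero must be kept in general when computing the ground energy surface, for any number of atoms. The occupation probabilities obey bounds that hold for every $N$, and these are exact for the $V$ configuration.

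Three questions remain open for odd $N$. We have not determined the position of the separatrix within the band, nor its limit as $N\to\infty$. We have not excluded the sector $\{1,2,3\}$ of the $\Lambda$ configuration inside the band. Finally, theorem~\ref{main} does not cover modes shared by several transitions.

\appendix

\section{Energies of the RWA sectors}

We prove theorem~\ref{rwa}. The argument treats the two modes alike, so we may assume $\Omega_2<\Omega_1$. We measure energies from $N\omega_c$ and put $W=\Omega_1m_1+\Omega_2m_2$.

Let $A_{sc}$ move an atom from level $c$ to the other level of transition $s$. In the sector $m=(m_1,m_2)$, the Hamiltonian is
\begin{equation}
H_m=W+\sum_s\delta_sb_s-\sum_sg_s\big(A_{sc}\sqrt{m_s+r_s}+{\rm h.c.}\big)\,.
\end{equation}
The $\delta_s$ are fixed detunings, $r_s=-b_s$ if $\varepsilon_s=1$, and $r_s=b_s+1$ if $\varepsilon_s=-1$. Write $g_s^2=\gamma_s\Omega_s$, with $\gamma_1=\gamma\to\infty$ and $\gamma_2=\gamma+\eta$, where $\eta$ stays bounded. Below, $C$ denotes constants independent of $\gamma$ and $m$.

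\medskip\noindent{\bf Competing sectors.-} We have $m_s\geq-N$, and $m_s+r_s\leq m_s+N$ in every nonzero matrix element. By comparison of nonnegative matrices, the norm of the interaction is at most $N[\sum_sg_s^2(m_s+N)]^{1/2}$. With $W'=W+N(\Omega_1+\Omega_2)\geq0$ and $\gamma'=\max\gamma_s$, this gives
\begin{equation}\label{crude}
H_m\geq-\frac{N^2\gamma}4-C+\Big(\sqrt{W'}-\frac N2\sqrt{\gamma'}\Big)^2\,.
\end{equation}
Only sectors with $W=N^2\gamma/4+O(\sqrt\gamma)$ can thus have energy below $-N^2\gamma/4+C$. Among these, we consider the ones with $m_2\in\{0,1\}$ or $m_1=0$, and define
\[
G^2=\sum_sg_s^2m_s\,,\qquad y_s=\frac{g_s^2m_s}{G^2}\,,\qquad z=G-\frac{N\gamma}2=O(\sqrt\gamma)\,.
\]

\medskip\noindent{\bf Expansion of the energy.-} Rescale each basis state by $\prod_s\prod_{b=0}^{b_s-1}g_s\sqrt{m_s+r_s(b)}/G$. This similarity transformation turns $(H_m-W)/G$ into
\begin{equation}\label{M}
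\widehat{h_y}+\sum_s\frac{\delta_s}G\,b_s-\sum_s\frac{g_s^2}{G^2}\,A_{sc}r_s\,,\qquad h_y=-\sum_s(y_se_{sc}+e_{cs})\,.
\end{equation}
This matrix is defined on the whole symmetric atomic space. The states of the sector span an invariant subspace of it.

Since $y_1+y_2=1$, the eigenvalues of $h_y$ are $-1,0,1$. The right and left eigenvectors for $-1$ are $(1,y_1,y_2)$ and $\frac12(1,1,1)$, with the central level listed first. So $-N$ is a simple eigenvalue of $\widehat{h_y}$, and all the others are at least $-N+1$. The corresponding eigenvalue of~(\ref{M}) is analytic in $y=y_2$, near $[0,1]$, and in the parameters $\delta_s/G$ and $g_s^2/G^2$, which are $O(1/\gamma)$.

This eigenvalue is the lowest one of the sector. Indeed, restricting $H_m$ to the two levels of the transition with large $m_s$ shows that $(H_m-W)/G$ has an eigenvalue not exceeding $-N+o(1)$.

Between the left and right eigenvectors we have
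\[
\bra b_s\ket=\frac{Ny_s}2\,,\qquad\bra A_{sc}\ket=\frac N2\,,\qquad\bra A_{sc}b_s\ket=\frac{N(N-1)y_s}4\,.
\]
First-order perturbation theory then gives the lowest energy
\begin{gather*}
E_m=W-NG+\alpha(y)+\frac{\beta(y)}G+\rho(G,y)\,,\\
\alpha=\frac N2\sum_s\delta_sy_s\,,\qquad\beta=\frac N4\sum_sg_s^2\big[\varepsilon_s(N-1)y_s-1+\varepsilon_s\big]\,.
\end{gather*}
By analyticity, $\rho$ and $\partial_y\rho$ are $O(1/\gamma)$, and $\partial_G\rho=O(1/\gamma^2)$. Moreover, $W=G^2[(1-y)/\gamma_1+y/\gamma_2]$, so that
\[
W-NG=-\frac{N^2\gamma}4+\frac{z^2}\gamma-\frac{N^2\eta}4\,y+O\Big(\frac{y(1+|z|)}\gamma\Big)\,.
\]

Write $\beta=\gamma\beta_0+O(1)$, where $\beta_0$ and the remainder are affine in $y$. Define the constants
\[
z_0=\frac{2\beta_0(0)}{N^2}\,,\qquad\theta=\alpha(1)-\alpha(0)+\frac2N\big[\beta_0(1)-\beta_0(0)\big]\,.
\]
Expanding around $G=N\gamma/2$ and $y=0$, we find
\begin{equation}\label{expansion}
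E_m=E_*+\Big(\theta-\frac{N^2\eta}4\Big)y+\frac{(z-z_0)^2}\gamma+O\Big(\frac{y(1+|z|)}\gamma+\frac{1+z^2}{\gamma^2}\Big)\,.
\end{equation}
Here $E_*=-N^2\gamma/4+O(1)$ is the same for all these sectors.

\medskip\noindent{\bf Choice of the couplings.-} For a constant $\kappa$ and a large integer $p$, fix $\gamma$ and $\eta$ by
\[
\frac{N^2\gamma}4+Nz_0=\Omega_1p+\Omega_2\,,\qquad\theta-\frac{N^2\eta}4=\frac\kappa\gamma\,.
\]
Once $\gamma\geq\kappa$, the bound on $\eta$ does not depend on $\kappa$. Neither, then, does the error constant in~(\ref{expansion}).

For $m_2\in\{0,1\}$ and $m_1-p$ bounded, we have $G^2=\gamma W+O(1)$. Therefore
\[
z-z_0=\frac{W-\Omega_1p-\Omega_2}N+O(1/\gamma)\,.
\]
There are three cases to compare.
\begin{itemize}
\item In the sector $(p,1)$, both $y$ and $z-z_0$ are $O(1/\gamma)$. Hence $E_m=E_*+O(\gamma^{-2})$.
\item If $m_2=0$, then $y=0$. Put $d=\min(\Omega_2,\Omega_1-\Omega_2)>0$. For $m_1=p$ and $m_1=p+1$, the values of $z-z_0$ have opposite signs and modulus at least $d/N-O(1/\gamma)$. As $z$ increases with $m_1$, this bound holds for all $m_1$. Hence $E_m\geq E_*+d^2/(2N^2\gamma)$ for large $\gamma$.
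\item If $m_1=0$, then $y=1$, and $E_m\geq E_*+(\kappa-C)/\gamma$.
\end{itemize}
Choose $\kappa=C+1$. For all large $p$, the sector $(p,1)$ lies strictly below every sector with $m_1m_2=0$. By~(\ref{crude}), only finitely many sectors compete near these couplings, so the strict inequality persists on an open neighbourhood. \cqd

\section*{References}

\begin{thebibliography}{99}

\bibitem{hepp73} Hepp K and Lieb E H 1973 {\em Ann. Phys.} {\bf 76} 360

\bibitem{hayn11} Hayn M, Emary C and Brandes T 2011 Phase transitions and dark-state physics in two-color superradiance, arXiv:1109.2456

\bibitem{cordero15} Cordero S, Nahmad-Achar E, L\'opez-Pe\~na R and Casta\~nos O 2015 {\em Phys. Rev. A} {\bf 92} 053843

\bibitem{zanardi06} Zanardi P and Paunkovi\'c N 2006 {\em Phys. Rev. E} {\bf 74} 031123

\bibitem{source} Cordero S, Nahmad-Achar E, L\'opez-Pe\~na R and Casta\~nos O 2020 Quantum phase diagrams of matter-field Hamiltonians I: fidelity, Bures distance, and entanglement, arXiv:2002.02491

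\bibitem{lopez20} L\'opez-Pe\~na R, Cordero S, Nahmad-Achar E and Casta\~nos O 2020 Quantum phase diagrams of matter-field Hamiltonians II: Wigner function analysis, arXiv:2009.13663

\bibitem{castanos23} Casta\~nos O, Cordero S, L\'opez-Pe\~na R and Nahmad-Achar E 2023 Geometry, quantum correlations, and phase transitions in the $\Lambda$-atomic configuration, arXiv:2302.09204

\bibitem{mishra25} Mishra S, Sharma S, Rai A and Mahanandia P 2025 Bimodal phase transition in a periodically modulated $\Lambda$-type three-level system, arXiv:2508.01626

\bibitem{hirokawa14} Hirokawa M and Hiroshima F 2014 {\em Commun. Stoch. Anal.} {\bf 8}(4), arXiv:1207.4020

\bibitem{hasler10} Hasler D and Herbst I 2010 Ground states in the spin boson model, arXiv:1003.5923

\bibitem{chen21} Chen X-Y, Duan L, Braak D and Chen Q-H 2021 Multiple ground-state instabilities in the anisotropic quantum Rabi model, arXiv:2101.12396

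\bibitem{li26} Li J, Duan L-W, Chen Q-H and Lin H-Q 2026 Fates of exact finite-$N$ first-order transitions: coherent suppression versus spectral-collapse termination, arXiv:2610.27780

\bibitem{freericks95} Freericks J K and Lieb E H 1995 {\em Phys. Rev. B} {\bf 51} 2812

\bibitem{lieb89} Lieb E H 1989 {\em Phys. Rev. Lett.} {\bf 62} 1201

\bibitem{miyao12} Miyao T 2012 {\em J. Stat. Phys.} {\bf 149} 519

\bibitem{wei25} Wei Z-C and Zhao C 2025 Lieb's theorem for Bose Hubbard models, arXiv:2506.10319

\bibitem{krein48} Krein M G and Rutman M A 1948 {\em Uspekhi Mat. Nauk} {\bf 3}(1) 3

\bibitem{faris72} Faris W G 1972 {\em J. Math. Phys.} {\bf 13} 1285

\bibitem{kato} Kato T 1976 {\em Perturbation Theory for Linear Operators} 2nd ed (Springer)

\bibitem{reed4} Reed M and Simon B 1978 {\em Methods of Modern Mathematical Physics} vol IV (Academic Press) section XIII.12

\bibitem{katomasuda} Kato T and Masuda K 1978 {\em J. Math. Soc. Japan} {\bf 30} 169

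\bibitem{lang63} Lang I G and Firsov Yu A 1963 {\em Sov. Phys. JETP} {\bf 16} 1301

\bibitem{simon} Simon B 1979 {\em Functional Integration and Quantum Physics} (Academic Press)

\end{thebibliography}

\end{document}
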